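\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\BQ}{\mathsf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\title{The Effect of Network Diameter on Experimentation and Complete Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
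\maketitle

\begin{abstract}
We ask whether Bayesian, forward-looking agents who face a common multi-armed bandit and observe their neighbors find the best arm. Bala and Goyal (1998) answered this question for myopic agents who draw no inferences from their neighbors' choices. For any bandit with finitely many arms and states, we show that in every Nash equilibrium on an undirected network, society attains a self-confirming payoff benchmark except with probability exponentially small in the diameter. No bound on degrees is needed. When arms are not tied, this yields a necessary and sufficient condition for complete learning under all information structures, and the condition holds whenever agents are patient enough. With one safe and one two-state risky arm, it says that a lone agent would strictly prefer to experiment.
\end{abstract}

\tableofcontents

\section{Introduction}

A farmer who tests a new crop on her own may drop it after a few bad harvests and never discover that it was the better choice \citep{rothschild}. A society seems better placed. Somebody is bound to be lucky, and the others can copy her.

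\citet{bg} made this reasoning precise in a model of experimentation on networks. To keep the model tractable, they assumed that agents are myopic and infer nothing from their neighbors' choices. Full rationality threatens their argument in two places. A forward-looking agent may leave the experiments to others. An agent who has been lucky may still give up, because her neighbors' behavior suggests bad news from afar. Whether rational experimenters on a general network learn the best action has remained open.

We answer this question for bandits with finitely many arms and states. The arms may be correlated and the news may be inconclusive. Agents see the arms their neighbors pull. They may also see their neighbors' payoffs, talk to them, and receive private signals. Our guarantees cover all Nash equilibria, including those sustained by threats.

\paragraph{Main results.} The relevant feature of an undirected network turns out to be its diameter $D$.
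\begin{enumerate}[label=(\roman*)]
\item \emph{Distance removes the errors caused by bad luck.} Except with probability $Ce^{-cD}$, the long-run payoff of every agent is at least a \emph{self-confirming} function of the state (Theorem~\ref{thm:main}). The constants depend only on the bandit.
\item \emph{Complete learning reduces to a single-agent condition.} If arms are not tied, learning is guaranteed on networks of large diameter if and only if the bandit has no \emph{trap}. A trap is a set of states such that a lone agent, told that the state lies in it, would settle for an arm of known mean that may be inferior (Theorem~\ref{thm:complete}). Sufficiently patient agents learn in every bandit (Corollary~\ref{cor:patient}).
\item \emph{The dependence on the diameter is sharp.} On a line or a cycle of $n$ agents, the failure probability in the two-state model is $e^{-\Theta(n)}$. On networks of bounded diameter, it can stay constant however large the population (Propositions~\ref{prop:two}--\ref{prop:bounded}).
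\item \emph{Local independence has a rational counterpart.} On directed networks, dispersed beliefs lead to complete learning if many agents have disjoint observation neighborhoods of large radius (Theorem~\ref{thm:directed}).
\end{enumerate}

Section~\ref{sec:two} presents the two-state case, and Section~\ref{sec:model} sets out the general model. Section~\ref{sec:limit} contains the main theorem. Section~\ref{sec:surplus} derives its consequences for learning and surplus, and Section~\ref{sec:conclusion} discusses its scope. Proofs are in the appendix.

\paragraph{Related Literature.} Free-riding among experimenters who all observe each other is studied by \citet{bh} and \citet{krc}. \citet{aoyagi}, \citet{rsv} and \citet{bp} show that rational experimenters reach a consensus, which need not be correct. Our Lemma~\ref{lem:consensus} is a result of this kind, and it follows the imitation argument of \citet{rsv}.

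Two papers obtain complete learning among forward-looking experimenters. \citet{camargo} considers a continuum of randomly matched agents with heterogeneous priors, so no individual affects what the others will later reveal. \citet{bmtv} study fully strategic agents in networks. They show that information aggregates in large random networks of low density, in a model where one success reveals the state. We allow any finite bandit and any connected network. We keep the idea of \citet{bg} that separated agents have independent chances of becoming lasting optimists.

The closest paper in method is \citet{mst}. Their agents receive exogenous signals about a binary state and never see their payoffs, so information is not produced by choice. They prove learning on egalitarian networks, whose degrees are bounded. We borrow their idea of taking limits of an equilibrium as seen from increasingly distant agents. We record only the play along a shortest path, which removes the bound on degrees, and we add a covering argument, which gives a rate. Lemma~\ref{lem:amplify} also uses an observation found in \citet{mmst}: a consensus cannot be wrong if it is nearly independent of some agent's overwhelming evidence.

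Our benchmark builds on the analysis of a single experimenter's limit beliefs in \citet{abhj}, and its name comes from \citet{fl93}. \citet{sxz} give a related criterion for the failure of a single greedy learner.

\section{Two-State Economy}
\label{sec:two}

We begin with the standard example. A safe arm pays $s$. A risky arm has mean $h>s$ in the good state and $l<s$ in the bad state, and the prior probability of the good state is $p\in(0,1)$. Agents on a connected undirected network pull one arm per period and discount by $\delta\in(0,1)$. Each sees her own payoffs and her neighbors' arms. Section~\ref{subs:game} lists the other information we allow.

The value of a lone agent is convex in $p$. Hence there is a cutoff $p^*$ such that she strictly prefers to experiment if and only if $p>p^*$. Learning \emph{fails} if the state is good and the agents end up on the safe arm.

\subsection{Large Diameter}

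If $p\le p^*$ and there are no private signals, it is an equilibrium for nobody ever to experiment. Above the cutoff, distance alone ensures learning.

\begin{proposition}
\label{prop:two}
If $p>p^*$, there are $C,c>0$ such that in every equilibrium on every network of diameter $D$, learning fails with probability at most $Ce^{-cD}$. On an infinite network it fails with probability zero.
\end{proposition}

The rate cannot be improved in general.

\begin{proposition}
\label{prop:lower}
Suppose there are no private signals, and the risky payoff distribution in the bad state has finite Kullback--Leibler divergence from that in the good state. There is $C'$ such that in every equilibrium with $n$ agents, learning fails in the good state with probability at least $e^{-C'n}$.
\end{proposition}

Under the assumptions of both propositions, every equilibrium on a line or a cycle has failure probability $e^{-\Theta(n)}$.

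\subsection{Bounded Diameter}

A large population is no substitute for distance. If everyone will soon hear the result of one experiment, that experiment can crowd out all others.

\begin{proposition}
\label{prop:bounded}
Let $0<s<h<1$. Suppose the risky arm pays $1$ with probability $h$ in the good state, and pays $0$ otherwise. Payoffs are private, and there are no signals or messages. For every $D$ there is a prior $p>p^*$ at which every network of diameter at most $D$ has an equilibrium where learning fails in the good state with probability $1-h$.
\end{proposition}

Thus a sequence of networks guarantees a vanishing failure probability in all two-state economies with $p>p^*$ if and only if its diameter diverges.

\section{Equilibria in the Many-Armed Economy}
\label{sec:model}

\subsection{The Game}
\label{subs:game}

A state $\vartheta$ is drawn from a full-support prior $\pi$ on a finite set $\Theta$. There is a set $A$ of $K$ arms. In state $\theta$, arm $a$ has a payoff distribution $F_{a,\theta}$ on $[0,1]$ with mean $\mu_a(\theta)$. We call these objects, together with the discount factor $\delta\in(0,1)$, the \emph{bandit}.

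Write $\mu^*(\theta)=\max_a\mu_a(\theta)$, $\pi_{\min}=\min_\theta\pi(\theta)$ and $\BP_\theta=\BP(\cdot\mid\vartheta=\theta)$. Let $\cM$ be the finite set of all means $\mu_a(\theta)$. Let $\gamma$ be the smallest distance between two of its elements, with $\gamma=1$ if it has only one.

A \emph{network} is a connected undirected graph, finite or infinite, in which each agent has finitely many neighbors. In period $t=0,1,\dots$, agent $i$ pulls an arm $a_{i,t}$ and receives $y_{i,t}$. She maximizes the expectation of $(1-\delta)\sum_t\delta^ty_{i,t}$. Her $n$th pull of arm $a$ pays $Y_{i,a,n}$. Given $\vartheta$, these variables are independent, with distributions $F_{a,\vartheta}$.

After each period, an agent sees her own payoff and her neighbors' arms. An \emph{information structure} may also let her see some neighbors' payoffs, read messages that neighbors sent in that period, and receive private signals at the start of any period. Given $\vartheta$, the signal sequences of different agents are independent of each other and of the $Y$'s. Agents randomize by means of independent private seeds. An \emph{equilibrium} is a Nash equilibrium under some information structure.\footnote{Equilibria exist, for example, if the network is finite and each period's payoffs, signals and messages take finitely many values \citep{fl83}.}

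Let $\cF_{i,t}$ be the information of agent $i$ when she acts in period $t$, including her seed. Her belief is $b_{i,t}=\BP(\vartheta=\cdot\mid\cF_{i,t})$. By induction on $t$, $\cF_{i,t}$ is determined by the $Y$'s, signals and seeds of the agents within distance $t$ of $i$. This gives \emph{locality}: under $\BP_\theta$, the fields $\cF_{i,t_i}$ are mutually independent whenever the balls of radius $t_i$ around the agents $i$ are disjoint.

\subsection{Consensus and Late Reversals}

For a belief $b$, let $m(b)=\max_a b\cdot\mu_a$. Let $v(b)$ be the value of a lone agent who starts from $b$ and sees only her own payoffs. Both functions are suprema of uniformly bounded linear functions, so they are convex and continuous. Also $v\ge m$.

On any event in $\cF_{i,t}$, agent $i$ can switch to any policy of a lone agent. Hence every equilibrium satisfies
\begin{equation}
\label{eq:ic}
\BE\Big[(1-\delta)\sum_{r\ge t}\delta^{r-t}\mu_{a_{i,r}}(\vartheta)\Bigm|\cF_{i,t}\Big]\ge v(b_{i,t})\,.
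\end{equation}
This is the only incentive constraint that our guarantees use.

\begin{lemma}[Consensus]
\label{lem:consensus}
In every equilibrium there is an $\cM$-valued random variable $\ell$ such that almost surely, for every agent $i$:
\begin{enumerate}[label=(\roman*)]
\item her limit belief satisfies $v(b_{i,\infty})=m(b_{i,\infty})=\ell$;
\item each arm that she pulls infinitely often has mean $\ell$, both in state $\vartheta$ and throughout the support of $b_{i,\infty}$.
\end{enumerate}
\end{lemma}

We call $\ell$ the \emph{long-run payoff}, and say that learning fails if $\ell<\mu^*(\vartheta)$.

Good news can reach an agent arbitrarily late. The next lemma shows that bad news rarely does. An agent who has long expected a high payoff has been testing that expectation herself.

\begin{lemma}[Late reversals]
\label{lem:late}
Let $\eta>0$, and let $z$ be at distance at least $2\eta$ from $\cM$. For an agent $i$ and a period $T$, put $\tau=\inf\{t\ge T:m(b_{i,t})<z\}$. In every equilibrium and every state $\theta$,
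\[
\BP_\theta(t\le\tau<\infty)\le C_0e^{-c_0t}\qquad\text{for all }t\ge2T\,,
\]
where $C_0,c_0>0$ depend only on the bandit and $\eta$.
\end{lemma}

\section{Large-Diameter Limits of Equilibria}
\label{sec:limit}

\subsection{Self-Confirming Payoffs}

Suppose a lone agent is told an arm and its mean, and then finds it optimal to pull that arm forever. Our benchmark consists of the payoffs that can arise in this way and depend on the state alone.

\begin{definition}
A function $w:\Theta\to\cM$ is \emph{self-confirming} if there is a random arm $\alpha$, jointly distributed with $\vartheta$, such that $\mu_\alpha(\vartheta)=w(\vartheta)$ almost surely and
\[
v\big(\BP(\vartheta=\cdot\mid\alpha=a,\ w(\vartheta)=x)\big)=x
\]
whenever the conditioning event has positive probability.
\end{definition}

The set $\cW$ of self-confirming functions is finite, contains $\mu^*$, and depends only on the bandit.

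\begin{theorem}[Diameter and long-run payoffs]
\label{thm:main}
For every bandit there are $C,c>0$ with the following property. For every equilibrium on a network of diameter $D$, there is $w\in\cW$ such that
\[
\BP\big(\ell<w(\vartheta)\big)\le Ce^{-cD}\,.
\]
On an infinite network, the same holds with $0$ on the right.
\end{theorem}

\subsection{Play along a Shortest Path}

The proof keeps track of beliefs, arms and payoffs along one shortest path and ignores the rest of the network. Let $X$ be the compact metrizable space with coordinates $\vartheta\in\Theta$ and $(b_{i,t},a_{i,t},y_{i,t})\in\Delta(\Theta)\times A\times[0,1]$ for integers $i,t\ge0$. Define
\[
\cG_{i,t}=\sigma\big((b_{i,r},a_{i,r})_{r\le t},\ (y_{i,r},a_{i-1,r},a_{i+1,r})_{r<t}\big)\,,
\]
where $a_{-1,r}$ is omitted.

\begin{definition}
For $n\le\infty$, an \emph{$n$-chain} is a probability measure on $X$ under which $\vartheta\sim\pi$ and, for all $t$ and all indices $i,j\le n$:
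\begin{enumerate}[label=(C\arabic*)]
\item $b_{i,t}=\BP(\vartheta=\cdot\mid\cG_{i,t})$;
\item $\BE[y_{i,t}\mid\vartheta,\cG_{i,t}]=\mu_{a_{i,t}}(\vartheta)$;
\item inequality \eqref{eq:ic} holds with $\cG_{i,t}$ in place of $\cF_{i,t}$;
\item if $|i-j|>2t$, then $(b_{i,r})_{r\le t}$ and $(b_{j,r})_{r\le t}$ are independent given $\vartheta$.
\end{enumerate}
The set of $n$-chains is denoted by $\cC_n$.
\end{definition}

Equilibrium play along a shortest path $0,1,\dots,n$ defines an $n$-chain, once the remaining coordinates are set to constants. Indeed, $\cG_{i,t}\subseteq\cF_{i,t}$, so (C1)--(C3) follow from the tower property, and (C4) follows from locality.

Each condition can be tested against continuous functions. For instance, (C3) says that the difference between the discounted sum and $v(b_{i,t})$ has a nonnegative integral against every continuous $f\ge0$ of the variables generating $\cG_{i,t}$. Hence the sets $\cC_n$ are weakly compact, and they decrease to $\cC_\infty$.

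Let $S$ be the shift that deletes agent $0$ and renumbers the others. It acts continuously on measures, and it maps $\cC_\infty$ into itself by the tower property. The proof of Lemma~\ref{lem:consensus} applies to every $\infty$-chain, so each has a long-run payoff $\ell$.

The central step is that a payoff which is \emph{possible} far away is \emph{guaranteed} at home.

\begin{lemma}[Amplification]
\label{lem:amplify}
Let $\BP\in\cC_\infty$, and let $\BQ$ be a subsequential limit of $(S^n\BP)_n$. If $\BQ_\theta(\ell=x)>0$, then $\BP_\theta(\ell\ge x)=1$.
\end{lemma}

Since there are finitely many payoff levels, repeated passage to the limit must remove all randomness.

\begin{lemma}
\label{lem:determ}
For every $\BP\in\cC_\infty$, there are $w\in\cW$ and a subsequential limit $\BQ$ of $(S^n\BP)_n$ such that $\BQ(\ell=w(\vartheta))=1$ and $\BP(\ell\ge w(\vartheta))=1$.
\end{lemma}

Compactness turns this into a statement about paths of a fixed length.

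\begin{lemma}
\label{lem:block}
For every $\ve>0$ there is $n\ge1$ such that every $n$-chain satisfies
\[
\BP\Big(\inf_{r\ge t}m(b_{i,r})<w(\vartheta)-\gamma/2\Big)\le\ve
\]
for some $i,t\le n$ and some $w\in\cW$.
\end{lemma}

A network of diameter $D$ therefore contains on the order of $D$ well-separated agents who expect a common benchmark $w$. Society falls short of $w$ only if all of them change their minds. Early reversals are independent. A reversal at time $t$ can be correlated with others within a distance of order $t$, but its probability is exponentially small in $t$ by Lemma~\ref{lem:late}. Either way the cost is exponential in the length of path affected, and this gives Theorem~\ref{thm:main}.

\section{Complete Learning and Social Surplus}
\label{sec:surplus}

\subsection{Traps}

The bandit has \emph{no ties} if, in each state, different arms have different means.

\begin{definition}
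A \emph{trap} is an arm $a$ and a set $Z\subseteq\Theta$ such that $\mu_a$ equals a constant $x$ on $Z$, $v(\pi(\cdot\mid Z))=x$, and $\mu^*(\theta)>x$ for some $\theta\in Z$.
\end{definition}

\begin{theorem}[Complete learning]
\label{thm:complete}
Suppose the bandit has no ties.
\begin{enumerate}[label=(\roman*)]
\item For every $w\in\cW$, every network has an equilibrium with $\ell=w(\vartheta)$.
\item If there is no trap, then in every equilibrium learning fails with probability at most $Ce^{-cD}$, and with probability zero on an infinite network.
\item If there is a trap, then every network has an equilibrium in which learning fails with probability one in some state.
\end{enumerate}
\end{theorem}

Part (i) shows that the benchmark in Theorem~\ref{thm:main} is exact. The next result allows ties. It requires only a fixed degree of patience, at which a lone agent may well fail with positive probability.

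\begin{corollary}[Patience]
\label{cor:patient}
For every $(\Theta,\pi,A,F)$ there is $\bar\delta<1$ such that the conclusion of Theorem~\ref{thm:complete}(ii) holds for each $\delta>\bar\delta$.
\end{corollary}

\begin{remark}
The equilibria in Theorem~\ref{thm:complete}(i) and (iii) use private signals, but traps can also bind without them. Let $\delta=1/2$, let payoffs be private, and let a safe arm pay $1/2$. The risky arm is Bernoulli$(1/4)$, Bernoulli$(3/4)$ or constantly $0.9$, with prior probabilities $0.39$, $0.01$ and $0.6$.

Suppose everyone tries the risky arm once and keeps it only if it pays $0.9$. The first pull is myopically optimal. Outside the third state, nobody assigns more than $1/14$ to the second, so another pull costs at least $3/28$ and gains at most $1/112$. This is therefore an equilibrium. In the second state, an infinite society draws infinitely many samples of the better arm and abandons it.
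\end{remark}

\subsection{Surplus in Finite Time}

The guarantee takes effect within a time that does not grow with the network. Let $\underline w=\min_{w\in\cW}\BE[w(\vartheta)]$. With no ties and no traps, this is the full-information payoff.

\begin{proposition}
\label{prop:time}
For every $\ve>0$ there is $T$ such that in every equilibrium on a network of diameter at least $2T$,
\[
\BE\Big[(1-\delta)\sum_{r\ge t}\delta^{r-t}y_{i,r}\Big]\ge\underline w-\ve
\qquad\text{for every agent $i$ and all $t\ge T$}\,.
\]
\end{proposition}

\subsection{Directed Networks and Local Independence}

Now allow observation, and any messages, to run one way. Assume that the network is strongly connected and that each agent observes finitely many others. The ball of radius $T$ around an agent consists of those she reaches through at most $T$ observation links. Locality and Lemmas~\ref{lem:consensus} and~\ref{lem:late} hold with the same proofs.

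Call agents \emph{$T$-independent} if their balls of radius $T$ are disjoint. The case $T=1$ is the local independence of \citet{bg}.

\begin{theorem}[Directed networks]
\label{thm:directed}
Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item the economy is that of Section~\ref{sec:two}, with $p>p^*$;
\item initial beliefs are dispersed, meaning that for some $q>0$, $\BP_\theta(b_{i,0}(\theta)\ge1-\gamma/4)\ge q$ for all $i$ and $\theta$.
\end{enumerate}
If the network has $k$ agents who are $T$-independent, then in every equilibrium learning fails with probability at most $Ce^{-c\min\{k,T\}}$. The constants depend only on the bandit and, in case (b), on $q$.
\end{theorem}

No fixed radius suffices in case (a). Join arbitrarily many paths of length $T+1$ at a common endpoint. The other endpoints are $T$-independent, yet the diameter is $2T+2$, so Proposition~\ref{prop:bounded} applies.

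\section{Conclusion and Additional Discussion}
\label{sec:conclusion}

Rational agents free-ride, and they can be talked out of good ideas. Both effects are limited by distance. An agent cannot wait for experiments that are too far away, and by the time distant pessimism reaches her, she has evidence of her own. Large diameter therefore removes the errors due to luck. The errors that remain are those that a lone agent would accept after learning some true fact about the state.

Our results leave some questions open. The constants in Theorem~\ref{thm:main} come from compactness and are not explicit. The state space is finite, and the prior and discount factor are common. Finally, Theorem~\ref{thm:complete} characterizes learning across all information structures. With more than two states, a particular structure may avoid a trap that another one falls into.

\appendix

\section{Proof of Results in Section~\ref{sec:model}}

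\subsection{Proof of Lemma~\ref{lem:consensus}}

We use only properties (C1)--(C3) of the agents' filtrations, the fact that an agent knows her own arms and past payoffs and the past arms of those she observes, and strong connectedness. The proof therefore also covers $\infty$-chains and directed networks.

Fix an agent and drop her index. Her beliefs form a martingale, with limit $b_\infty=\BP(\vartheta=\cdot\mid\cF_\infty)$. The process $M_t=m(b_t)$ is a submartingale in $[0,1]$. Let $g_t=M_t-b_t\cdot\mu_{a_t}\ge0$ be her current loss. By \eqref{eq:ic},
\[
v(b_t)+(1-\delta)g_t\le\BE\Big[(1-\delta)\sum_{k\ge0}\delta^kM_{t+k}\Bigm|\cF_t\Big]
=M_t+\sum_{k\ge1}\delta^k\,\BE[M_{t+k}-M_{t+k-1}\mid\cF_t]\,.
\]
Subtract $M_t$, condition on $\cF_r$, and sum over $t\ge r$. The right side telescopes for each $k$, so
\begin{equation}
\label{eq:budget}
\BE\Big[\sum_{t\ge r}\big(v(b_t)-M_t+(1-\delta)g_t\big)\Bigm|\cF_r\Big]\le\frac{\delta}{1-\delta}\,.
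\end{equation}
Both $v(b_t)-M_t$ and $g_t$ are nonnegative. Hence $v(b_\infty)=m(b_\infty)$ and $g_t\to0$ almost surely.

Let $I_a$ be the event that she pulls $a$ infinitely often. On $I_a$, her average payoff from $a$ tends to $\mu_a(\vartheta)$, by (C2) and the strong law for bounded martingale differences. Thus $1_{I_a}\mu_a(\vartheta)$ is $\cF_\infty$-measurable up to null sets. It follows that on $I_a$, the function $\mu_a$ equals $\mu_a(\vartheta)$ throughout the support of $b_\infty$. Since $g_t\to0$, this value is $m(b_\infty)$. This proves (i) and (ii) with $\ell_i=m(b_{i,\infty})$ in place of $\ell$.

Suppose $i$ observes $j$. Let $a'$ be the first arm, in a fixed order, that $j$ pulls infinitely often. It is $\cF_{i,\infty}$-measurable, so
\[
\BE[\ell_j]=\BE[\mu_{a'}(\vartheta)]=\BE[b_{i,\infty}\cdot\mu_{a'}]\le\BE[\ell_i]\,.
\]
Strong connectedness forces equality. Hence $b_{i,\infty}\cdot\mu_{a'}=\ell_i$ almost surely.

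Fix such a realization, put $b=b_{i,\infty}$, and let $a$ be an arm that $i$ pulls infinitely often. A lone agent with belief $b$ can pull $a'$ once and receive $y$. She can then keep $a'$ forever with probability $y$, and otherwise pull $a$ forever. This policy is worth
\[
(1-\delta)\ell_i+\delta\sum_\theta b(\theta)\big[\mu_{a'}(\theta)^2+(1-\mu_{a'}(\theta))\ell_i\big]
=\ell_i+\delta\operatorname{Var}_b(\mu_{a'})\,.
\]
Since $v(b)=\ell_i$, the variance is zero. Almost surely $b_{i,\infty}(\vartheta)>0$, so $\ell_j=\mu_{a'}(\vartheta)=\ell_i$. By connectedness, all the $\ell_i$ coincide.\qed

\subsection{Proof of Lemma~\ref{lem:late}}

\emph{Step 1: losses are rare.} Let $N$ be the number of periods with $g_r\ge\eta$. Fix an integer $k\ge2\delta/(\eta(1-\delta)^2)$. By \eqref{eq:budget} and Markov's inequality, given $\cF_r$, the probability of at least $k$ such periods from $r$ onward is at most $1/2$. Applying this just after every $k$th such period gives
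\[
\BP_\theta(N\ge n)\le2^{-\lfloor n/k\rfloor}/\pi_{\min}\,.
\]

\emph{Step 2: a well-sampled arm stays known.} Fix an arm $a$ and $n\ge1$. Let $\nu$ be the period following the agent's $n$th pull of $a$, and let $H=\{\theta':\mu_a(\theta')=\mu_a(\theta)\}$. Let $E\in\cF_\nu$ be the event that $\nu<\infty$ and the average of $Y_{i,a,1},\dots,Y_{i,a,n}$ is within $\gamma/2$ of $\mu_a(\theta)$.

By Hoeffding's inequality, both $\BP_\theta(\nu<\infty,E^c)$ and $\BP(E,\vartheta\notin H)$ are at most $2e^{-n\gamma^2/2}$. Doob's inequality gives
\[
\BP\Big(E,\ \sup_{r\ge\nu}b_r(H^c)>\eta\Big)\le\frac{\BE[1_Eb_\nu(H^c)]}{\eta}=\frac{\BP(E,\vartheta\notin H)}{\eta}\,.
\]
Take a union over arms. Outside an event of $\BP_\theta$-probability at most $2K\big(1+1/(\eta\pi_{\min})\big)e^{-n\gamma^2/2}$, we have
\begin{equation}
\label{eq:known}
|b_r\cdot\mu_a-\mu_a(\theta)|\le\eta\quad\text{whenever $a$ was pulled at least $n$ times before period $r$}\,.
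\end{equation}

\emph{Step 3: conclusion.} We may assume $t\ge4K$. Put $n=\lfloor t/(4K)\rfloor$, and suppose that $t\le\tau<\infty$ and that \eqref{eq:known} holds. There are at least $t/2$ periods among $T,\dots,t-1$, so some arm $a$ is pulled at least $2n$ times in them.

Since $b_\tau\cdot\mu_a<z$, we get $\mu_a(\theta)<z+\eta$, and hence $\mu_a(\theta)\le z-2\eta$. At each of the last $n$ of these pulls, $b_r\cdot\mu_a\le z-\eta$ while $M_r\ge z$. Thus $N\ge n$. Steps 1 and 2 now give the bound.\qed

\section{Proof of Results in Section~\ref{sec:limit}}

For an arm $a$ and $x\in\cM$, write $H_{a,x}=\{\theta:\mu_a(\theta)=x\}$. Since payoffs lie in $[0,1]$, every belief $b$ satisfies
\begin{equation}
\label{eq:secure}
m(b)\ge x-b(H_{a,x}^c)\,.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:amplify}}

Let $S^{n_k}\BP\to\BQ$ with $n_k\to\infty$. By Lemma~\ref{lem:consensus}, there is an arm $a$ such that, with $H=H_{a,x}$,
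\[
q=\BQ_\theta\big(b_{0,\infty}(H)=1\big)>0\,.
\]
Fix $\ve>0$, and choose $t$ with $\BQ_\theta(b_{0,t}(H)>1-\ve)>q/2$. This event is open in $X$, and so is $\{\vartheta=\theta\}$. Hence the event $E_k=\{b_{n_k,t}(H)>1-\ve\}$ has $\BP_\theta(E_k)>q/2$ for large $k$.

Let $W=\{\ell<x\}$. Since $\ell=\lim_r m(b_{0,r})$, we can approximate $W$ in $\BP_\theta$-probability by events that depend on finitely many beliefs of agent $0$. By (C4), each such event is independent of $E_k$ under $\BP_\theta$ once $k$ is large. Therefore
\[
\liminf_k\BP_\theta(W\cap E_k)\ge\frac q2\,\BP_\theta(W)\,.
\]

On $W$ we have $m(b_{n_k,\infty})=\ell\le x-\gamma$, so $b_{n_k,\infty}(H^c)\ge\gamma$ by \eqref{eq:secure}. The martingale property gives
\[
\gamma\,\BP(W\cap E_k)\le\BE\big[1_{E_k}b_{n_k,\infty}(H^c)\big]=\BE\big[1_{E_k}b_{n_k,t}(H^c)\big]\le\ve\,.
\]
Thus $\BP_\theta(W)\le2\ve/(q\gamma\pi(\theta))$. As $q$ does not depend on $\ve$, we conclude that $\BP_\theta(W)=0$.\qed

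\subsection{Proof of Lemma~\ref{lem:determ}}

Let $\Omega\subseteq\cC_\infty$ be the set of subsequential limits of $(S^n\BP)_n$. It is nonempty and closed, and $S\Omega\subseteq\Omega$. For $\BQ\in\Omega$, put
\[
w_{\BQ}(\theta)=\max\{x:\BQ_\theta(\ell=x)>0\}\,.
\]
There are finitely many such functions, so some $\BQ\in\Omega$ minimizes $\sum_\theta w_{\BQ}(\theta)$.

Let $\BQ'$ be a subsequential limit of $(S^n\BQ)_n$. Then $\BQ'\in\Omega$. By Lemma~\ref{lem:amplify}, for every $\theta$,
\[
w_{\BQ'}(\theta)\le\ell\le w_{\BQ}(\theta)\qquad\BQ_\theta\text{-almost surely}\,.
\]
Minimality forces $w_{\BQ'}=w_{\BQ}$. Call this function $w$. Then $\BQ(\ell=w(\vartheta))=1$, and Lemma~\ref{lem:amplify} gives $\BP(\ell\ge w(\vartheta))=1$.

It remains to show that $w\in\cW$. Under $\BQ$, let $\alpha$ be the first arm that agent $0$ pulls infinitely often, so that $\mu_\alpha(\vartheta)=w(\vartheta)$. The event $\{\alpha=a,\ell=x\}$ belongs to $\cG_{0,\infty}$. The posterior given this event is therefore an average of beliefs $b_{0,\infty}$ with $v(b_{0,\infty})=x$. Its value is at most $x$ by convexity, and at least $x$ because arm $a$ has mean $x$ on its support.\qed

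\subsection{Proof of Lemma~\ref{lem:block}}

Choose $\eta>0$ with $\eta(1+2K|\cM|/\gamma)\le\ve$. For $w\in\cW$, let $O_{i,t,w}$ be the set of measures $\BP$ on $X$ such that
\[
\BP\Big(\min_a b_{i,t}(H_{a,w(\vartheta)}^c)<\eta\Big)>1-\eta\,.
\]
The event inside is open, so $O_{i,t,w}$ is weakly open.

Given $\BP\in\cC_\infty$, take $\BQ$ and $w$ from Lemma~\ref{lem:determ}. Lemma~\ref{lem:consensus} shows that $\BQ\in O_{0,t,w}$ for large $t$. Hence $S^i\BP\in O_{0,t,w}$ for some $i$, that is, $\BP\in O_{i,t,w}$. The compact sets
\[
\cC_n\setminus\bigcup_{i,t\le n,\ w\in\cW}O_{i,t,w}
\]
thus decrease to the empty set, so they are empty for large $n$.

Now take an $n$-chain in $O_{i,t,w}$ with $i,t\le n$. For each of the $K|\cM|$ pairs $(a,x)$, Doob's inequality gives
\[
\BP\Big(b_{i,t}(H_{a,x}^c)<\eta,\ \sup_{r\ge t}b_{i,r}(H_{a,x}^c)>\gamma/2\Big)\le2\eta/\gamma\,.
\]
A union bound and \eqref{eq:secure} complete the proof.\qed

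\subsection{Proof of Theorem~\ref{thm:main}}

Take $n$ from Lemma~\ref{lem:block} with $\ve=\pi_{\min}/32$. Take $C_0,c_0$ from Lemma~\ref{lem:late} with $\eta=\gamma/4$. Choose an integer $R\ge2n$ such that
\[
\sum_{r\ge1}16^{2r+1}C_0e^{-c_0rR}\le\frac12\,.
\]
All of these depend only on the bandit.

\emph{Step 1: choosing the agents.} Number the agents on a shortest path of length $D$ by $0,\dots,D$. Apply Lemma~\ref{lem:block} to each segment $[3Rk,3Rk+n]$ with $0\le k<\lfloor D/(3R)\rfloor$. Each segment yields an agent, a period at most $n$, and an element of $\cW$. Some $w\in\cW$ is obtained from
\[
J\ge\lfloor D/(3R)\rfloor/|\cW|
\]
segments. Label the corresponding agents $1,\dots,J$ in order, and call their periods $t_1,\dots,t_J$. Agents $j$ and $j'$ are at distance at least $2R|j-j'|$.

Fix a state $\theta$, and define
\[
\tau_j=\inf\{t\ge t_j:m(b_{j,t})<w(\theta)-\gamma/2\}\,,\qquad\rho_j=\lfloor\tau_j/R\rfloor\,.
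\]
Lemma~\ref{lem:block} gives $\BP_\theta(\rho_j=0)\le1/32$. Lemma~\ref{lem:late} gives $\BP_\theta(\rho_j=r)\le C_0e^{-c_0rR}$ for $r\ge1$. Hence
\begin{equation}
\label{eq:moment}
\sum_{0\le r<\infty}16^{2r+1}\,\BP_\theta(\rho_j=r)\le1\,.
\end{equation}

\emph{Step 2: independence.} The event $\{\rho_j=r\}$ belongs to $\cF_{j,(r+1)R-1}$. Suppose the integer intervals $[j-r,j+r]$ and $[j'-r',j'+r']$ are disjoint. Then agents $j$ and $j'$ are at distance at least
\[
2R(r+r'+1)\ge(r+1)R+(r'+1)R\,.
\]
By locality, events $\{\rho_j=r_j\}$ with pairwise disjoint intervals are mutually independent under $\BP_\theta$.

\emph{Step 3: covering.} If $\ell<w(\theta)$, then $m(b_{j,t})\to\ell\le w(\theta)-\gamma$ for every $j$. So all the $\rho_j$ are finite. Apply Vitali's selection to the intervals $[j-\rho_j,j+\rho_j]$: keep a longest one, discard those that meet it, and repeat. A kept interval accounts for at most $4\rho_j+1$ centers, including its own. The kept intervals are thus disjoint and satisfy $\sum(2\rho_j+1)\ge J/2$.

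Sum over all sets $I\subseteq\{1,\dots,J\}$ and radii $(r_j)_{j\in I}$ with these two properties. By Step 2 and \eqref{eq:moment},
\begin{align*}
\BP_\theta\big(\ell<w(\theta)\big)&\le\sum_{I,(r_j)}\ \prod_{j\in I}\BP_\theta(\rho_j=r_j)\\
&\le16^{-J/2}\prod_{j=1}^J\Big(1+\sum_{0\le r<\infty}16^{2r+1}\BP_\theta(\rho_j=r)\Big)\le2^{-J}\,.
\end{align*}
This proves the bound with $C=4$ and $c=(\log2)/(3R|\cW|)$.

An infinite network contains shortest paths of every length. Some $w\in\cW$ is selected for infinitely many lengths, and for this $w$ the probability is zero.\qed

\section{Proof of Results in Section~\ref{sec:surplus}}

\subsection{Proof of Theorem~\ref{thm:complete}}

With no ties, the random arm $\alpha$ associated with $w\in\cW$ is a function of the state.

(i) Tell every agent $\alpha(\vartheta)$ and $w(\vartheta)$. These signals are constant given $\vartheta$, hence conditionally independent. Let payoffs be private, and let everyone pull $\alpha(\vartheta)$ after every history. An agent learns nothing from her neighbors. A deviation therefore gives her at most the value of a lone agent, which is $w(\vartheta)$.

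(ii) Suppose $w\in\cW$ and $w(\theta)<\mu^*(\theta)$. Then the arm $\alpha(\theta)$ and the set
\[
Z=\{\theta':\alpha(\theta')=\alpha(\theta),\ w(\theta')=w(\theta)\}
\]
form a trap. Hence $\cW=\{\mu^*\}$ if there is no trap, and Theorem~\ref{thm:main} applies.

(iii) Let $(a,Z)$ be a trap with mean $x$. Let $\alpha$ be $a$ on $Z$ and the best arm elsewhere, and put $w(\theta)=\mu_{\alpha(\theta)}(\theta)$. The posterior given $\{\alpha=a,w=x\}$ is a mixture of $\pi(\cdot\mid Z)$ and point masses on states with $\mu^*=x$. Its value is $x$, by convexity and the availability of $a$. On every other conditioning event, the announced arm is best in all states. So $w\in\cW$ and $w\ne\mu^*$, and part (i) applies.\qed

\subsection{Proof of Corollary~\ref{cor:patient}}

A lone agent can sample each arm a fixed large number of times and then keep the one with the best average. So for $\delta$ close enough to $1$,
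\[
v(b)>b\cdot\mu^*-\gamma\pi_{\min}/K\qquad\text{for all }b\,.
\]
Suppose $w\in\cW$ and $x=w(\theta)<\mu^*(\theta)$. Choose $a$ with $\BP_\theta(\alpha=a)\ge1/K$. The posterior $b$ given $\{\alpha=a,w=x\}$ has $b(\theta)\ge\pi_{\min}/K$, and $\mu^*\ge x$ on its support. Then $b\cdot\mu^*\ge x+\gamma\pi_{\min}/K$, so $v(b)>x$, a contradiction. Hence $\cW=\{\mu^*\}$, and Theorem~\ref{thm:main} applies.\qed

\subsection{Proof of Proposition~\ref{prop:time}}

In every chain, $\BE[m(b_{0,t})]$ is nondecreasing in $t$. In an $\infty$-chain, its limit is $\BE[\ell]\ge\underline w$ by Lemma~\ref{lem:determ}. The compact sets
\[
\{\BP\in\cC_T:\BE[m(b_{0,T})]\le\underline w-\ve\}
\]
therefore decrease to the empty set, and one of them is empty. Fix that $T$. If the diameter is at least $2T$, every agent $i$ is an endpoint of a shortest path of length $T$. Hence $\BE[m(b_{i,t})]>\underline w-\ve$ for $t\ge T$. The claim follows from \eqref{eq:ic} and $v\ge m$.\qed

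\subsection{Proof of Theorem~\ref{thm:directed}}

Fix a state $\theta$. We construct stopping times $\tau_i$, of the form in Lemma~\ref{lem:late}, that are finite whenever learning fails in state $\theta$ and that satisfy $\BP_\theta(\tau_i=\infty)\ge q'$ for a constant $q'>0$.

\emph{Case (a).} Since $\ell\ge s$, only the good state matters. Fix $z\in(s,v(\pi))$, so that $z<h$, and put $q'=(v(\pi)-z)/2$. Choose $T_0$ with $\delta^{T_0}\le q'$, and let $\tau_i=\inf\{t\ge T_0:m(b_{i,t})<z\}$. By convexity of $v$, inequality \eqref{eq:ic} at $t=0$, and optional stopping for the bounded submartingale $m(b_{i,t})$,
\[
v(\pi)-\delta^{T_0}\le\BE[m(b_{i,T_0})]\le\BE[m(b_{i,\tau_i})]\le z+\BP(\tau_i=\infty)\,.
\]
On $\{\tau_i=\infty\}$ we have $\ell>s$, so the state is good. Hence $\BP_\theta(\tau_i=\infty)\ge q'$.

\emph{Case (b).} Let $T_0=0$ and $\tau_i=\inf\{t:m(b_{i,t})<\mu^*(\theta)-\gamma/2\}$. Let $E$ be the event that $b_{i,t}(\theta)\ge1-\gamma/2$ for all $t$. Doob's inequality gives $\BP(E)\ge q\pi(\theta)/2$. Also $\BP(E,\vartheta=\theta)=\BE[1_Eb_{i,\infty}(\theta)]\ge\BP(E)/2$. By \eqref{eq:secure}, $\tau_i=\infty$ on $E$. So we can take $q'=q/4$.

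In both cases, we may assume $T\ge2T_0$. Keep $k'=\min\{k,T\}$ of the $T$-independent agents. Their events $\{\tau_i\le T\}$ are independent under $\BP_\theta$. By Lemma~\ref{lem:late},
\[
\BP_\theta\big(\ell<\mu^*(\theta)\big)\le(1-q')^{k'}+k'C_0e^{-c_0T}\le Ce^{-ck'}
\]
for suitable $C,c>0$.\qed

\section{Proof of Results in Section~\ref{sec:two}}

\subsection{Proof of Proposition~\ref{prop:two}}

The set of a trap cannot be a singleton, and the mean of the risky arm differs across the two states. So the only candidate is the safe arm with $Z=\Theta$. It is a trap if and only if $p\le p^*$. Now apply Theorem~\ref{thm:complete}(ii).\qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $N_i$ be the total number of risky pulls by agent $i$. Use Steps 1 and 2 of the proof of Lemma~\ref{lem:late} in the bad state, with $\eta=\gamma/2$. If \eqref{eq:known} holds with threshold $k$, every risky pull after the $k$th has loss at least $s-l-\eta\ge\eta$. Hence $\BP_{\mathrm{bad}}(N_i\ge2k)$ decays exponentially in $k$, and $\BE_{\mathrm{bad}}[N_i]\le B$ for a constant $B$ that depends only on the bandit.

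We now change measure, as in \citet{lr}. Let $\kappa$ be the divergence in the statement. By the chain rule, the law of the whole history in the bad state has divergence $\kappa\sum_i\BE_{\mathrm{bad}}[N_i]\le\kappa Bn$ from its law in the good state. The event $W$ that all $N_i$ are finite has probability one in the bad state. The data-processing inequality gives $-\log\BP_{\mathrm{good}}(W)\le\kappa Bn$.\qed

\subsection{Proof of Proposition~\ref{prop:bounded}}

The gain over $s$ from trying the risky arm once, and keeping it only after a success, is
\[
G(p)=\delta ph(h-s)-(1-\delta)(s-ph)\,.
\]
This function is strictly increasing, with $G(0)<0<G(1)$.

Consider a single agent who learns the result of one outside pull at the start of period $r+1$, where $r\le\infty$. After any success she optimally pulls the risky arm forever. A plan is thus the set of periods in which she experiments absent a success. By discounting, it suffices to compare finite plans.

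Let $t$ be the last period of a plan. Let $u_t$ be the probability that she has seen no success when she acts in period $t$, and let $p_t$ be her belief in that event. The pull at $t$ contributes
\[
u_t\Big[\delta^tG(p_t)-1_{\{t\le r\}}\,\delta^{r+1}p_th^2(h-s)\Big]
\]
to her payoff. The case $r=\infty$ shows that $p^*$ is the root of $G$.

Choose $p>p^*$ so close to $p^*$ that one failure takes the belief below $p^*$ and
\[
G(p)<\delta^{D+1}ph^2(h-s)\,.
\]
If $r\le D$, the last pull of every finite plan has a negative contribution, so it is optimal to wait. If $r=\infty$, it is optimal to experiment once, in period $0$.

Pick an agent $o$. She pulls the risky arm in period $0$, and later pulls it if and only if that first pull succeeded. Every other agent pulls the risky arm if and only if she has seen a neighbor pull it in some period $t\ge1$.

Agent $o$ learns nothing from the others, whatever she does, so her strategy is optimal. Consider an agent at distance $r\in\{1,\dots,D\}$ from $o$. Whatever she does, the others' arms depend only on her own arms and on the first payoff of $o$. She can learn nothing about that payoff before period $r+1$. Her strategy adopts the risky arm in period $r+1$ exactly when $o$ succeeded, so it is optimal. In the good state, learning fails exactly when the first pull of $o$ fails, which has probability $1-h$.\qed

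\end{document}
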